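\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsfonts,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\med}{med}

\begin{document}
\title{Self-improvement of a single Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we determine when a $p$-Poincar\'e inequality that is known only for one pair of functions improves itself. In a connected $Q$-doubling space that satisfies an escape condition, for instance in an annularly connected one, it implies the Sobolev--Poincar\'e inequality with the sharp exponent $Qp/(Q-p)$, without any truncation property. In Ahlfors regular spaces the escape condition is also necessary. For the exponent on the right-hand side we prove a converse to the theorem of Keith and Zhong. In particular, a complete $Q$-doubling space, $Q>1$, supports a $Q$-Poincar\'e inequality if and only if it is of bounded turning and its homogeneous Poincar\'e--Sobolev and Haj\l asz--Sobolev spaces of exponent $Q$ coincide.
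\end{abstract}
\maketitle

\section{Introduction}

A Poincar\'e inequality improves itself in two ways, and both standard proofs apply it to a large supply of auxiliary functions. To raise the exponent on the left-hand side, one proves a weak type estimate and then, following Maz'ya, applies it to all truncations of the given function; see \cite{HK00}. To lower the exponent on the right-hand side, Keith and Zhong \cite{KZ08} apply the inequality to suitable Lipschitz extensions. Neither argument is available if the inequality is given for one pair of functions $(u,g)$ only.

In $\mathbb R^n$ with the Lebesgue measure this does no harm, because the inequality for one pair already forces $|\nabla u|\le Cg$, see \cite{FHK99}. Let us turn to a doubling metric measure space $(X,d,\mu)$. As in \cite{KK15}, we call it \emph{$Q$-doubling} if
\begin{equation}\label{Qd}
\mu(B(y,s))\ge c\,(s/r)^Q\mu(B(x,r))\qquad\text{for } y\in B(x,r),\ 0<s\le r.
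\end{equation}
Let $u$ be integrable on balls, $g\ge0$ and $1\le p<\infty$. We call $(u,g)$ a \emph{$p$-Poincar\'e pair} if there are $C_P$ and $\lambda\ge1$ such that
\begin{equation}\label{PI}
\fint_B|u-u_B|\,d\mu\le C_P\rad(B)\Big(\fint_{\lambda B}g^p\,d\mu\Big)^{1/p}
\end{equation}
for all balls $B$. The space \emph{supports a $p$-Poincar\'e inequality} if \eqref{PI} holds, with fixed constants, for all $u$ and all upper gradients $g$ of $u$ in the sense of \cite{HeK98}. In such spaces the results of \cite{FHK99}, \cite{HK00} and \cite{KZ08} combine to give the following.

\medskip
\noindent\textbf{Theorem A.} Let $X$ be a complete $Q$-doubling space that supports a $p$-Poincar\'e inequality, $p>1$, and let $(u,g)$ be a $p$-Poincar\'e pair with $g\in L^p(X)$.
\begin{enumerate}
\item If $p<Q$ and $p^*=Qp/(Q-p)$, then there are $C$ and $\lambda'$ such that, for all balls $B$,
\begin{equation}\label{SP}
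\Big(\fint_B|u-u_B|^{p^*}d\mu\Big)^{1/p^*}\le C\rad(B)\Big(\fint_{\lambda'B}g^p\,d\mu\Big)^{1/p}.
\end{equation}
\item The pair $(u,g)$ is a $p_0$-Poincar\'e pair for some $1\le p_0<p$, and $(u,h)$ is a $1$-Poincar\'e pair for some $h\in L^p(X)$.
\end{enumerate}

\medskip
The second conclusion is what gives access to potential theory. Karak and Koskela \cite{KK15} used it, with $p=Q$, to show that Sobolev functions have Lebesgue points outside a null set for the Hausdorff gauge $\log^{1-Q-\epsilon}(1/t)$. They noted that self-improvement may fail for a single pair, and asked whether the Poincar\'e inequality for all functions is really needed for their result. Their answer was that one pair and a chain condition suffice. We ask the same question about the two conclusions of Theorem A themselves.

For the first conclusion, a single pair is known to give the weak type version of \eqref{SP}, see \cite[Theorem 5.1]{HK00} and \cite{FPW98}. To our knowledge, the strong type endpoint has been reached in this generality only by assuming that the truncations of $u$ satisfy the inequality as well, or that the pair satisfies it with an exponent smaller than $p$; see \cite{HK00}, \cite{FPW03} and, for more recent uses of truncation, \cite{BK20}, \cite{CPZ26}. Our first result shows that a mild connectivity property of the metric is enough, and it identifies that property.

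\medskip
\noindent\textbf{Theorem B.} Let $1\le p<Q$, and let $X$ be a $Q$-doubling space that is connected or Ahlfors $Q$-regular. If $X$ satisfies the escape condition (Definition \ref{escape}), then every $p$-Poincar\'e pair satisfies \eqref{SP}, with $\lambda'=2\lambda$ and with $C$ depending only on $X$, $p$, $C_P$ and $\lambda$.

Conversely, if $X$ is Ahlfors $Q$-regular and every $p$-Poincar\'e pair satisfies \eqref{SP} with $C$ and $\lambda'$ depending only on these data, then $X$ satisfies the escape condition.

\medskip
The escape condition involves neither $p$ nor $\mu$, and it does not ask for rectifiable curves. It holds in all connected, annularly connected spaces and in all snowflakes of $\mathbb R^n$, $n\ge1$. It can fail in geodesic spaces, so the chain condition of \cite{KK15} is not sufficient here. We actually prove an estimate in the Lorentz space $L^{p^*,s}$ for every $s>p$, together with Lebesgue points and trace inequalities for lower dimensional measures (Theorem \ref{trace}). The estimate fails for $s=p$, which is the case that truncation would give.

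For the second conclusion of Theorem A the answer is the opposite one. Let $\dot P^{1,p}(X)$ consist of all $u$ such that $(u,g)$ is a $p$-Poincar\'e pair for some $g\in L^p(X)$, see \cite{KM98}, \cite{FHK99}. Let $\dot M^{1,p}(X)\subset\dot P^{1,p}(X)$ be the homogeneous space of Haj\l asz \cite{Haj96}, which consists of all $u$ such that
\[
|u(x)-u(y)|\le d(x,y)(h(x)+h(y))
\]
outside a null set, for some $h\in L^p(X)$. Recall that $X$ is of \emph{bounded turning} if there is $H\ge1$ such that any two points $x,y$ lie in a connected set of diameter at most $Hd(x,y)$.

\medskip
\noindent\textbf{Theorem C.} Let $X$ be a complete doubling space and $1<p<\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] $X$ supports a $p$-Poincar\'e inequality.
\item[(b)] $X$ has $p$-thick boundaries (Definition \ref{thick}), and for every $p$-Poincar\'e pair $(u,g)$ with $g\in L^p(X)$ there are $1\le p_0<p$ and $h\in L^p(X)$ such that $(u,h)$ is a $p_0$-Poincar\'e pair.
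\item[(c)] $X$ has $p$-thick boundaries, and $\dot P^{1,p}(X)=\dot M^{1,p}(X)$ as sets.
\end{enumerate}
If $X$ is $Q$-doubling and $p\ge Q$, then the thickness condition can be replaced by bounded turning.

\medskip
Thus, in the case $p=Q$ of \cite{KK15}, all pairs on a complete geodesic space improve themselves exactly when the space supports a $Q$-Poincar\'e inequality. By \cite{HeK98}, it also follows that a complete Ahlfors $Q$-regular space, $Q>1$, is a Loewner space if and only if it is of bounded turning and $\dot P^{1,Q}(X)=\dot M^{1,Q}(X)$. The familiar characterizations of the Poincar\'e inequality in \cite{HeK98}, \cite{Kei03} and \cite{EB19} assume a rich supply of curves or curve fragments. In Theorem C the curves are a consequence of the equality of two function spaces. The geometric hypothesis in (b) and (c) cannot be omitted, see Remark \ref{bowtie}.

Section 2 contains notation and some known facts. Theorems B and C are proved in Sections 3 and 4, which can be read independently. The appendix derives Theorem A from the literature.

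\section{Notation and preliminaries}

Throughout, $X$ has at least two points, and $\mu$ is a Borel regular measure with $0<\mu(2B)\le C_\mu\mu(B)<\infty$ for all balls $B$. Balls are open and come with a fixed center and a fixed radius $\rad(B)$. The space is \emph{Ahlfors $Q$-regular} if $\mu(B(x,r))$ is comparable to $r^Q$ for $0<r\le2\diam X$. The letters $C$ and $c$ denote positive constants that depend only on the space and on the fixed exponents and dilation factors. By doubling, the number of $\eta r$-separated points in a ball of radius $r$ is bounded in terms of $\eta$ and $C_\mu$.

If $X$ is connected \cite[Corollary 3.8]{BB11} or Ahlfors regular, there is $\tilde Q>0$ such that
\begin{equation}\label{RD}
\mu(B(x,s))\le C(s/r)^{\tilde Q}\mu(B(x,r))\qquad\text{for }0<s\le r\le4\diam X.
\end{equation}
We write $u_B=\fint_Bu\,d\mu$ and $\osc(u,B)=\fint_B|u-u_B|\,d\mu$. For $b\in\mathbb R$ and $B'\subset B$ we have
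\begin{equation}\label{elem}
\osc(u,B)\le2\fint_B|u-b|\,d\mu,\qquad
|u_{B'}-u_B|\le\fint_{B'}|u-u_B|\,d\mu\le\frac{\mu(B)}{\mu(B')}\osc(u,B).
\end{equation}

The next lemma is the quantitative form of \cite[Lemma 2.2]{KK15}.

\begin{lemma}\label{tails}
Let $b_j\ge0$, $j\ge j_0$, be summable, let $T_j=\sum_{l\ge j}b_l$ and let $0<\delta<1$. Then $\sum_jb_jT_j^{\delta-1}\le\delta^{-1}T_{j_0}^\delta$, where terms with $b_j=0$ are omitted.
\end{lemma}
\begin{proof}
Add the inequalities $b_jT_j^{\delta-1}\le\int_{T_{j+1}}^{T_j}t^{\delta-1}dt$.
\end{proof}

We will use the sharp maximal function
\[
u^\sharp(x)=\sup_{B\ni x}\frac{\osc(u,B)}{\rad(B)}
\]
and the following known description of $\dot M^{1,p}(X)$, see \cite{HKi98}, \cite{HK00}.

\begin{lemma}\label{M}
Let $1<p<\infty$. The following are equivalent: $u\in\dot M^{1,p}(X)$; there are $1\le p_0<p$ and $h\in L^p(X)$ such that $(u,h)$ is a $p_0$-Poincar\'e pair; $u^\sharp\in L^p(X)$. One can always take $p_0=1$.
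\end{lemma}
\begin{proof}
Integrating the pointwise inequality over $B\times B$ gives a $1$-Poincar\'e pair. For a $p_0$-Poincar\'e pair we have $u^\sharp\le C(Mh^{p_0})^{1/p_0}$, where $M$ is the Hardy--Littlewood maximal operator, and so $u^\sharp\in L^p(X)$. Finally, telescoping with \eqref{elem} gives $|u(x)-u(y)|\le Cd(x,y)(u^\sharp(x)+u^\sharp(y))$ for Lebesgue points $x,y$.
\end{proof}

For a locally Lipschitz function $f$ on a connected space we put
\[
\Lip_\rho f(x)=\sup_{0<d(x,y)<\rho}\frac{|f(x)-f(y)|}{d(x,y)},\qquad \Lip f=\lim_{\rho\to0}\Lip_\rho f .
\]
The function $\Lip f$ is an upper gradient of $f$. We need the following result of Keith \cite[Theorem 2]{Kei03}.

\begin{theorem}\label{keith}
A complete connected doubling space supports a $p$-Poincar\'e inequality if \eqref{PI} holds, with fixed constants, for all pairs $(f,\Lip f)$ with $f$ Lipschitz.
\end{theorem}

\section{Proof of Theorem B}

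Given $x\in X$ and $0<\epsilon\le1/4$, we call $y_0,\dots,y_m$ an \emph{$\epsilon$-chain around $x$} if $d(y_l,y_{l+1})\le\epsilon\,d(x,y_l)$ for $0\le l<m$.

\begin{definition}\label{escape}
Let $L\ge1$. A scale $r=2^{-j}$, $j\in\mathbb Z$, is \emph{$(\epsilon,L)$-blocked at $x$} if there is $y\in B(x,2r)\setminus B(x,r)$ such that every $\epsilon$-chain around $x$ that starts at $y$ and avoids $B(x,r/L)$ remains in $B(x,2r)$. The space satisfies the \emph{escape condition} if for every $0<\epsilon\le1/4$ there are $L$ and $N$ such that at most $N$ scales are $(\epsilon,L)$-blocked at any one point.
\end{definition}

Suppose that $X$ is connected and annularly connected, that is, any two points of $\overline B(x,2r)\setminus B(x,r)$ lie in a connected subset of $\overline B(x,2Lr)\setminus B(x,r/L)$. If $B(x,2r)\ne X$, there is a point at distance $2r$ from $x$, and so $r$ is not blocked. A blocked scale therefore satisfies $B(x,r)\ne X=B(x,2r)$, and the escape condition holds with $N=1$. In $\mathbb R^n$, $n\ge1$, and in its snowflakes it holds with $N=0$, since one can escape along a ray.

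Theorem B will follow from a more general statement. Fix a ball $B^*=B(x^*,R)$ with $R\le2\diam X$, and call a ball $B(x,r)$ \emph{admissible} if $d(x,x^*)+r\le2R$.

\begin{theorem}\label{trace}
Let $X$ be a doubling space that satisfies \eqref{RD} and the escape condition, and let $1\le p<q<\infty$. Suppose that $u\in L^1(2B^*)$ and a finite Borel measure $\nu$ satisfy
\begin{equation}\label{hyp}
a(B):=\mu(B)^{1/q}\osc(u,B)\le\nu(\lambda B)^{1/p}
\end{equation}
for all admissible balls. Let $p<t<\infty$, and let $\sigma$ be a Borel measure concentrated on $B^*$ with $\sigma(B)\le\mu(B)^{t/q}$ for all balls $B$. Then $\sigma$-almost every point is a Lebesgue point of the representative $u(x)=\lim_{r\to0}u_{B(x,r)}$, and
\[
\|u-u_{B^*}\|_{L^{t,s}(\sigma)}\le C\nu(X)^{1/p}\qquad\text{for every }s>p.
\]
Here $C$ depends only on $X$, $\lambda$ and the exponents.
\end{theorem}

For a $p$-Poincar\'e pair in an Ahlfors $Q$-regular space, this covers all measures with $\sigma(B(x,r))\le Cr^\beta$, $Q-p<\beta\le Q$, with $t=\beta p/(Q-p)$. These are the exponents of Adams' Euclidean trace theorem, see \cite[Section 7.2]{AH96}.

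The difficulty is that a piece of $\nu$ concentrated near one point appears in \eqref{hyp} at many scales. The first lemma says that it can be counted just once. As in \cite{KK15}, we pass through annuli that avoid the point.

\begin{lemma}\label{ray}
Under the assumptions of Theorem \ref{trace}, if $B(x,2^{-i})$ is admissible, then
\[
\sum_{j\ge i}a(B(x,2^{-j}))^p\le C\nu(B(x,\lambda2^{-i})).
\]
\end{lemma}
\begin{proof}
Write $B_j=B(x,2^{-j})$ and $a_j=a(B_j)$. By \eqref{hyp},
\begin{equation}\label{single}
a_j^p\le\nu(\lambda B_i)\qquad\text{for all }j\ge i.
\end{equation}
Let $L$ and $N$ correspond to $\epsilon=1/(8\lambda)$. We will fix a large integer $k$. The constants $C_k$ below may depend on $k$, while $C$ does not. Call $j$ \emph{regular} if $j\ge i+k+1$ and no scale $2^{-l}$ with $|l-j|\le k$ is blocked at $x$. All but at most $C_k$ indices $j\ge i$ are regular.

Fix a regular $j$ and let $y\in B_j\setminus B_{j+k}$. We move outwards through the dyadic annuli around $x$, each time stopping the chain when it first reaches the next annulus. This joins $y$ to a point $z\in B_{j-k}\setminus B_{j-k+1}$ by an $\epsilon$-chain $y_0,\dots,y_m$ in $B_{j-k}\setminus B(x,2^{-j-k}/L)$. Take such a chain with $m$ minimal. Then $d(y_l,y_{l'})>\epsilon d(x,y_l)\ge\epsilon2^{-j-k}/L$ for $l'\ge l+2$, and hence $m\le C_k$.

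Put $W(y')=B(y',\epsilon d(x,y'))$. The balls $W(y_l)$ and $W(y_{l+1})$ lie in $3W(y_l)$ and have measures comparable to that of $3W(y_l)$. The ball $3W(y_l)$ is admissible, its measure is at least $\mu(B_j)/C_k$, and
\[
3\lambda W(y_l)\subset A_j:=B_{j-k-1}\setminus B(x,2^{-j-k-1}/L).
\]
Moreover, $W(z)\subset B_{j-k-1}$ and $\mu(B_{j-k-1})\le C\mu(W(z))$. With $b=u_{B_{j-k-1}}$, it follows from \eqref{elem} and \eqref{hyp} that
\[
\fint_{W(y)}|u-b|\,d\mu\le C\osc(u,B_{j-k-1})+C_k\mu(B_j)^{-1/q}\nu(A_j)^{1/p}.
\]
By the $5B$-covering lemma, applied to the balls $\frac15W(y)$, we can cover $B_j\setminus B_{j+k}$ by balls $W(y)$ whose measures add up to at most $C\mu(B_j)$. On the remaining ball, telescoping gives
\[
\fint_{B_{j+k}}|u-b|\,d\mu\le C\sum_{l=j-k-1}^{j+k}\osc(u,B_l)\le C\mu(B_{j+k})^{-1/q}\sum_{l=j-k-1}^{j+k}a_l .
\]
Since $a_j\le2\mu(B_j)^{1/q-1}\int_{B_j}|u-b|\,d\mu$, we obtain
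\[
a_j\le C_k\nu(A_j)^{1/p}+C\Big(\frac{\mu(B_j)}{\mu(B_{j-k-1})}\Big)^{1/q}a_{j-k-1}
+C\Big(\frac{\mu(B_{j+k})}{\mu(B_j)}\Big)^{1-1/q}\sum_{l=j-k-1}^{j+k}a_l .
\]
By \eqref{RD} and $q>1$, the last two coefficients decay exponentially in $k$. We can therefore fix $k$ so that
\[
a_j^p\le C_k\nu(A_j)+\frac1{2(2k+2)}\sum_{l=j-k-1}^{j+k}a_l^p
\]
for all regular $j$. The sets $A_j$ lie in $B_i$ and have overlap at most $C_k$. Let $S_J=\sum_{j=i}^Ja_j^p$. We sum over the regular $j\le J$, and we use \eqref{single} for the other indices and for $J<l\le J+k$. This yields $S_J\le C_k\nu(\lambda B_i)+S_J/2$. Now absorb the last term and let $J\to\infty$.
\end{proof}

We next sum over all locations as well as all scales. Let $\Lambda=8\lambda^2$ and let $j_0$ be the least integer with $\Lambda2^{-j_0}\le R$. For $j\ge j_0$, let $\mathcal B_j$ consist of the balls of radius $2^{-j}$ centered at a maximal $2^{-j-1}$-separated subset of $B^*$, and put $\mathcal B=\bigcup_j\mathcal B_j$. The following estimate is in the spirit of the bound for Haar coefficients of $BV$ functions in \cite{CDPX99}.

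\begin{lemma}\label{all}
If $p<s<2p$, then $\sum_{B\in\mathcal B}a(B)^s\le C\nu(X)^{s/p}$.
\end{lemma}
\begin{proof}
Write $s=p(1+\delta)$, and set
\[
b_j=\sum_{B\in\mathcal B_j}a(B)^p\chi_{2\lambda B},\qquad T_j=\sum_{l\ge j}b_l .
\]
Choose an integer $n$ with $3\lambda\le2^n<6\lambda$. If $B\in\mathcal B_j$ and $x\in2\lambda B$, then the ball $B(x,2^{n-j})$ is admissible and contains $B$, and its $\lambda$-fold dilate lies in $\Lambda B$. By \eqref{elem} and bounded overlap, $b_j(x)\le Ca(B(x,2^{n-j}))^p$. Hence Lemma \ref{ray} gives
\begin{equation}\label{T}
T_j(x)\le C\nu(\Lambda B)\qquad\text{for }B\in\mathcal B_j,\ x\in2\lambda B.
\end{equation}
Applying this to the first $j$ with $b_j(x)>0$, we see that $T_{j_0}\le C\nu(X)$ everywhere.

Let $B\in\mathcal B_j$ and $a(B)>0$. Suppose first that $\nu(\Lambda B)\le2\nu(2\lambda B)$. By \eqref{hyp} and \eqref{T},
\[
a(B)^s\le a(B)^p\nu(2\lambda B)^\delta\le C\int_{2\lambda B}a(B)^pT_j^{\delta-1}\,d\nu .
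\]
By Lemma \ref{tails}, the total contribution of these balls is at most
\[
C\int_X\sum_jb_jT_j^{\delta-1}\,d\nu\le C\nu(X)^{1+\delta}.
\]

Suppose next that $\nu(\Lambda B)>2\nu(2\lambda B)$. Put $\phi_j(x)=\nu(B(x,2^{-j}))^\delta$ and fix an integer $n'$ with $2^{n'}\ge2\Lambda$. For $x\in\lambda B$ we have $B(x,2^{-j})\subset2\lambda B$ and $\Lambda B\subset B(x,2^{n'-j})$. Thus $\phi_{j-n'}(x)-\phi_j(x)\ge(2^\delta-1)\nu(2\lambda B)^\delta$, and
\[
a(B)^s\le\nu(\lambda B)^{1+\delta}\le C\int_{\lambda B}(\phi_{j-n'}-\phi_j)\,d\nu .
\]
The balls $\lambda B$, $B\in\mathcal B_j$, have bounded overlap, and the sum over $j$ telescopes. So these balls also contribute at most $C\nu(X)^{1+\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
Lorentz spaces increase with $s$, so we may assume that $p<s<\min\{t,2p\}$. Let $F=\sum_{B\in\mathcal B}\osc(u,B)\chi_B$. For $x\in B^*$, the ball $B(x,2^{-j-1})$ lies in a member of $\mathcal B_j$. Therefore $\sum_{j>j_0}\osc(u,B(x,2^{-j}))\le CF(x)$. If $F(x)<\infty$, then \eqref{elem} shows that the averages converge, that $x$ is a Lebesgue point, and that
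\[
|u(x)-u_{B^*}|\le CF(x)+C\osc(u,2B^*).
\]
The constant term is acceptable, since $\sigma(B^*)^{1/t}\osc(u,2B^*)\le a(2B^*)\le\nu(X)^{1/p}$. It remains to estimate $F$.

For $i\in\mathbb Z$, let $F_i$ be the part of $F$ that comes from the balls with $2^{-i-1}<\mu(B)\le2^{-i}$, and let $c_i^s$ be the sum of $a(B)^s$ over these balls. They have bounded overlap, by doubling and \eqref{RD}. With $\rho=2^{-t/(qs)}$ and $\theta=1-s/t$, it follows that
\[
\|F_i\|_{L^\infty(\sigma)}\le C2^{i/q}c_i=C\rho^{i(\theta-1)}c_i,\qquad
\|F_i\|_{L^s(\sigma)}\le C2^{i/q}\rho^ic_i=C\rho^{i\theta}c_i .
\]
We have $L^{t,s}=(L^s,L^\infty)_{\theta,s}$. The discrete $J$-method of interpolation \cite[Chapters 3 and 5]{BL76} and Lemma \ref{all} now give
\[
\|F\|_{L^{t,s}(\sigma)}^s\le C\sum_i\Big(\rho^{-i\theta}\max\{\|F_i\|_{L^s(\sigma)},\rho^i\|F_i\|_{L^\infty(\sigma)}\}\Big)^s\le C\sum_ic_i^s\le C\nu(X)^{s/p}.\qedhere
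\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem B}]
Assume the escape condition. It suffices to consider a ball $B^*$ of radius $R\le2\diam X$. For admissible $B$ we have $\lambda B\subset2\lambda B^*$ and, by \eqref{Qd}, $\rad(B)\le CR(\mu(B)/\mu(B^*))^{1/Q}$. Hence \eqref{PI} gives \eqref{hyp} with $q=p^*$ and
\[
d\nu=\big(CC_PR\,\mu(B^*)^{-1/Q}\big)^pg^p\chi_{2\lambda B^*}\,d\mu .
\]
Theorem \ref{trace} with $\sigma=\mu|_{B^*}$ and $t=s=p^*$ is then \eqref{SP}.

Conversely, let $X$ be Ahlfors $Q$-regular, and suppose that the escape condition fails for some $\epsilon\le1/4$. The constants below may depend on $\epsilon$, but not on $L$ or $N$. Given $N$, choose $L\ge8$ with $NL^{p-Q}\le1$. There are points with arbitrarily many $(\epsilon,L)$-blocked scales. So we find $x$ and scales $r_1,\dots,r_N$ blocked at $x$ with $r_{i+1}\le r_i/(2L)$. Let $y_i$ be the point from Definition \ref{escape} for $r_i$. Let $E_i$ consist of all points that can be reached from $y_i$ by $\epsilon$-chains avoiding $B(x,r_i/L)$. The sets $E_i\subset B(x,2r_i)\setminus B(x,r_i/L)$ are disjoint, and
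\begin{equation}\label{open}
B(y,\epsilon d(x,y))\subset E_i\qquad\text{if }y\in E_i\text{ and }d(x,y)>2r_i/L.
\end{equation}
Put $\alpha=Q/p-1$, $\lambda=5/\epsilon$, $\rho_0=r_N/(\lambda L)$, $\psi_i=\min\{1,(Ld(x,\cdot)/r_i-2)_+\}$, and
\[
u=\sum_{i=1}^Nr_i^{-\alpha}\psi_i\chi_{E_i},\qquad
g^p=\rho_0^{-Q}\chi_{B(x,\rho_0)}+\sum_{i=1}^NL^pr_i^{-Q}\chi_{B(x,4r_i/L)}.
\]
By \eqref{open}, $u$ is a Borel function. We have $0\le u\le Cd(x,\cdot)^{-\alpha}$ and $\int g^p\,d\mu\le C(1+NL^{p-Q})\le C$.

Let us check \eqref{PI} for $B=B(z,\rho)$, where we may assume that $\rho\le2\diam X$ and that $u$ is not constant on $B$. If $\rho\le\epsilon d(x,z)/4$, then $d(y,y')<\epsilon d(x,y)$ for all $y,y'\in B$. By \eqref{open}, $B$ lies in one set $E_i$. Since $\psi_i$ is not constant on $B$, we have $B\subset B(x,4r_i/L)$. Thus $\osc(u,B)\le2\rho Lr_i^{-Q/p}\le2\rho\inf_Bg$, which gives \eqref{PI}.

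If $\rho>\epsilon d(x,z)/4$, then $B\subset B(x,\lambda\rho)$, and so $\osc(u,B)\le C\rho^{-\alpha}$ because $\alpha<Q$. As $u$ vanishes on $B(x,\lambda\rho_0)$, we have $\rho>\rho_0$. Hence $B(x,\rho_0)\subset\lambda B$ and $\int_{\lambda B}g^p\,d\mu\ge c$, which again gives \eqref{PI}. The constant $C_P$ does not depend on $N$.

Finally, let $B=B(x,2r_1)$. Since $u=r_i^{-\alpha}$ on $B(y_i,\epsilon r_i)$ and $\alpha p^*=Q$, we have $\int_Bu^{p^*}d\mu\ge cN$. On the other hand, $u_B^{p^*}\mu(B)\le C$, and \eqref{SP} would give $\|u-u_B\|_{L^{p^*}(B)}\le C$. This is impossible for large $N$.
\end{proof}

\begin{remark}
The Vicsek set with its geodesic metric is an Ahlfors regular tree that violates the escape condition. Identify its main diagonal with $[0,1]$. A side branch of height comparable to $3^{-k}$ is attached at the midpoint of each triadic interval of length $3^{-k}$. Let the ternary expansion of $x\in[0,1]$ contain arbitrarily long strings of ones. Given $L$, infinitely many branches are then attached within distance $r/(2L)$ of $x$, where $r$ is the dyadic scale with $r\le d(x,y)<2r$ for a farthest point $y$ of the branch. A $\frac14$-chain avoiding $B(x,r/L)$ cannot leave such a branch, so $r$ is blocked.
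\end{remark}

\begin{remark}
Theorem \ref{trace} fails for $s=p$. Take $\mathbb R$ with the metric $|x-y|^{1/Q}$ and the Lebesgue measure, and let $q=p^*$. Consider a binary tree of closed intervals $J\subset[0,1]$ with generations $0,\dots,n$, in which the two children of $J$ are subintervals containing its two endpoints. List the intervals generation by generation, and let each length be at most $4^{-q}$ times the previous one. Put $u=\sum_Jh_J\chi_J$, where $h_J=2^{-k/p}|J|^{-1/q}$ in generation $k$. The numbers $h_J$ at least double along the list. Let $\nu$ give mass $2^{-n}$ to each $J$ of the last generation, with density proportional to $\dist(\cdot,\partial J)^{p/q-1}$. Then $h_J=\nu(J)^{1/p}|J|^{-1/q}$ for all $J$.

For every interval $I$ we have $|I|^{1/q}\osc(u,I)\le C\nu(3I)^{1/p}$, where $3I$ is the Euclidean triple. Indeed, the intervals $J$ with $|J|\le|I|$ that meet $I$ lie in $3I$, and they contribute a geometric series. The longer ones matter only if they have an endpoint in $I$. They contribute at most $C|I|^{1/q}h_J$, where $J$ is the shortest of them. Either a child of this $J$ lies in $3I$, or $J$ is in the last generation. In both cases $\nu(3I)\ge c\nu(J)(|I|/|J|)^{p/q}$, as required. So $u$ belongs to a $p$-Poincar\'e pair with fixed constants and $\|g\|_p=1$, whereas $\|u\|_{L^{q,p}}^p\ge c\sum_J\nu(J)=c(n+1)$.
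\end{remark}

\section{Proof of Theorem C}

In this section $X$ is complete and doubling, and $1<p<\infty$. We begin with the geometric condition. It says that the boundary of a set has codimension at most $p$.

\begin{definition}\label{thick}
The space $X$ has \emph{$p$-thick boundaries} if there is $\tau\ge1$ with the following property. For every $\gamma>0$ there is $c_\gamma>0$ such that
\[
\mu\big(\{z\in\tau B:\osc(\chi_G,B(z,s))\ge c_\gamma\}\big)\ge c_\gamma(s/r)^p\mu(B)
\]
whenever $B$ is a ball of radius $r$, $0<s\le r$, and $G$ is a Borel set with $\osc(\chi_G,B)\ge\gamma$.
\end{definition}

Note that $\osc(\chi_G,B)=2\theta(1-\theta)$, where $\theta=\mu(G\cap B)/\mu(B)$. A space with thick boundaries is connected. Indeed, closed balls are compact, so if $G$ is both open and closed and $s$ is small, then no ball $B(z,s)$ with $z\in\tau B$ meets both $G$ and its complement.

\begin{lemma}\label{thicklemma}
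The space $X$ has $p$-thick boundaries if it is $Q$-doubling and of bounded turning and $p\ge Q$. The same holds if it supports a $p$-Poincar\'e inequality.
\end{lemma}
\begin{proof}
Let $B$, $G$ and $s$ be as in the definition, and put $G_0=G$, $G_1=X\setminus G$. For $0<\beta\le1/2$, the sets
\[
A_l=\{z:\mu(G_l\cap B(z,s/2))\ge\beta\mu(B(z,s/2))\},\qquad l=0,1,
\]
cover $X$. Using a maximal $s/2$-separated subset of $G_l\cap B\setminus A_l$, we see that this set has measure at most $C\beta\mu(B)$. Since $\mu(G_l\cap B)\ge\gamma\mu(B)/2$, we can fix $\beta=\beta(\gamma)$ so that $\mu(A_l\cap B)\ge\gamma\mu(B)/4$. Let $Z$ be the set of points whose distances to $A_0$ and to $A_1$ are both less than $s/2$. Then $\osc(\chi_G,B(z,s))\ge c\beta$ for $z\in Z$, and it suffices to estimate the measure of $Z$.

In the first case, a connected set of diameter at most $2Hr$ meets both $A_0\cap B$ and $A_1\cap B$. It contains a point $z\in\overline A_0\cap\overline A_1$. Then $B(z,s/2)\subset Z\cap(2H+2)B$, and \eqref{Qd} gives the claim.

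In the second case we may assume that $\mu(Z\cap B)\le\gamma\mu(B)/8$. The function $f=\min\{1,4\dist(\cdot,A_0)/s\}$ vanishes on $A_0$ and equals $1$ on $A_1\setminus Z$, so $\osc(f,B)\ge\gamma/8$. It is constant near each point outside $Z$, so $\Lip f\le4s^{-1}\chi_Z$. The Poincar\'e inequality for $f$ gives the claim.
\end{proof}

From now until the proof of Theorem C we assume condition (c). We set $\lambda=10\tau$ and
\[
w(B)=\frac{\mu(B)}{\rad(B)^p},\qquad e(u,B)=w(B)\osc(u,B)^p.
\]
Thus $e(\cdot,B)^{1/p}$ is a seminorm. A finite measure $\nu\ll\mu$ is said to \emph{control} $u$ if $e(u,B)\le\nu(\lambda B)$ for all balls $B$. In that case $u\in\dot P^{1,p}(X)$.

\begin{lemma}\label{K}
There is $K<\infty$ such that $\int_X(u^\sharp)^p\,d\mu\le K\nu(X)$ whenever $\nu$ controls $u$.
\end{lemma}
\begin{proof}
Let $\|u\|$ be the infimum of $\nu(X)^{1/p}$ over all $\nu$ that control $u$. Suppose that $\nu_k$ controls $u_k$, that $c_k=\nu_k(X)^{1/p}>0$ and that $S=\sum_kc_k<\infty$. If each $u_k$ has mean zero on a fixed ball, then $\sum_ku_k$ converges in $L^1$ on balls. By H\"older's inequality, the sum is controlled by $S^{p-1}\sum_kc_k^{1-p}\nu_k$, which has mass $S^p$. Hence the functions with $\|u\|<\infty$ form a Banach space modulo constants. On this space the seminorm $\|u^\sharp\|_{L^p}$ is finite by (c) and Lemma \ref{M}, and lower semicontinuous by Fatou's lemma. By Baire's theorem it is bounded.
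\end{proof}

The idea of the proof is as follows. If the Poincar\'e inequality fails badly, there is a function that needs much mass at coarse scales and almost none at fine scales. This mass can be moved into tiny balls, where it also controls a second generation of such functions, and so on. Each generation adds to the integral of $(u^\sharp)^p$, while the total mass hardly changes. This eventually contradicts Lemma \ref{K}.

Fix $0<\gamma<1/2$ so that $\mu(B')\ge2\gamma\mu(B)$ whenever $B'\subset B$ and $\rad(B')=\rad(B)/2$. We call a ball $B$ \emph{$\epsilon$-bad} if there is a Lipschitz function $f:X\to[0,1]$ that takes each of the values $0$ and $1$ on a subset of $B$ of measure at least $\gamma\mu(B)$, and that satisfies
\[
\int_{3\tau B}(\Lip f)^p\,d\mu\le\epsilon\,w(B).
\]
The next lemma is a telescoping argument with medians, in the manner of \cite{Str79}.

\begin{lemma}\label{median}
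Let $B=B(x,r)$. If no ball centered in $B$ and of radius at most $2r$ is $\epsilon$-bad, then every Lipschitz function $f$ satisfies
\[
e(f,B)\le C\epsilon^{-1}\int_{7\tau B}(\Lip f)^p\,d\mu .
\]
\end{lemma}
\begin{proof}
Let $\med(D)$ be a median of $f$ on a ball $D$. If $D$ is not $\epsilon$-bad and $D'\subset D$ has half its radius, then
\[
\epsilon\,w(D)\,|\med(D)-\med(D')|^p\le\int_{3\tau D}(\Lip f)^p\,d\mu .
\]
Otherwise, truncating $f$ between the two medians and normalizing would show that $D$ is $\epsilon$-bad. For $y\in B$, apply this to $B\subset D_0$ and to $D_{j+1}\subset D_j$, where $D_j=B(y,2^{1-j}r)$. Since $\med(D_j)\to f(y)$, we get
\[
|f(y)-\med(B)|\le C\epsilon^{-1/p}\sum_{j\ge0}2^{-j}r\Big(\fint_{3\tau D_j}(\Lip f)^p\,d\mu\Big)^{1/p}.
\]
All the balls $3\tau D_j$ lie in $7\tau B$. Take norms in $L^p(B)$, and use Fubini's theorem and doubling in each term.
\end{proof}

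Thickness enters through the following lemma. Its first part produces bump functions, and its second part moves a failure of the Poincar\'e inequality down to smaller scales.

\begin{lemma}\label{bad}
\leavevmode
\begin{enumerate}
\item For every $T>0$ there is $\epsilon>0$ such that each $\epsilon$-bad ball $B$ admits a Lipschitz function $v_0:X\to[0,1]$ that vanishes outside $3\tau B$ and satisfies
\[
\int_X(\Lip v_0)^p\,d\mu\le Cw(B),\qquad\int_X(v_0^\sharp)^p\,d\mu\ge Tw(B).
\]
The constant $C$ does not depend on $T$.
\item For all $0<\delta<1$ and $\epsilon>0$ there is $A$ with the following property. If $f$ is Lipschitz and $e(f,B)>A\int_{7\tau B}(\Lip f)^p\,d\mu$, then some $\epsilon$-bad ball has its center in $4\tau B$ and radius at most $\delta\rad(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts use the same construction. Let $n,k$ be positive integers, let $B=B(x,r)$ be $\epsilon$-bad, and let $f$ be the function in the definition of badness. For some $l\in\{0,\dots,k-1\}$, the set $2\tau B\cap\{l<kf<l+1\}$ has measure at most $\mu(2\tau B)/k$. On the rest of $2\tau B$, the function $v=\min\{1,(kf-l)_+\}$ equals $\chi_G$, where $G=\{kf>l\}$. Also $\osc(\chi_G,B)\ge\gamma$.

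We can choose $k=k(n)$ so large that the oscillations of $v$ and $\chi_G$ differ by at most $c_0=c_\gamma/2$ on all balls $B(z,2^{-j}r)$ with $z\in\tau B$ and $1\le j\le n$. By thickness, the sets
\[
Z_j=\{z\in\tau B:\osc(v,B(z,2^{-j}r))\ge c_0\},\qquad 1\le j\le n,
\]
and the function $v$ then satisfy
\begin{equation}\label{steep}
\mu(Z_j)\ge c_02^{-jp}\mu(B),\qquad\int_{3\tau B}(\Lip v)^p\,d\mu\le k^p\epsilon\,w(B).
\end{equation}

(1) Let $\epsilon=k^{-p}$ and $v_0=\psi v$, where $\psi:X\to[0,1]$ is $2/r$-Lipschitz, equals $1$ on $2\tau B$ and vanishes outside $\frac52\tau B$. The first estimate follows from \eqref{steep}. Since $v_0^\sharp\ge c_02^j/r$ on $Z_j$, we have
\[
(v_0^\sharp)^p\ge\tfrac12c_0^pr^{-p}\sum_{j=1}^n2^{jp}\chi_{Z_j}.
\]
The integral of the right-hand side is at least $\frac12c_0^{p+1}n\,w(B)$. So it is enough to take $n$ large.

(2) Fix $n$ with $2^{-n}\le\delta/4$. By Lemma \ref{median}, there is a $(C/A)$-bad ball $B'$ centered in $B$, of radius $r'\le2\rad(B)$. Apply the construction to $B'$, choose $z\in Z_n$, and let $B''=B(z,2^{-n}r')$. Then $7\tau B''\subset3\tau B'$, and
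\[
e(v,B'')\ge c_0^pw(B'')\ge c(n)w(B'),\qquad\int_{7\tau B''}(\Lip v)^p\,d\mu\le Ck^pA^{-1}w(B').
\]
If $A$ is large, Lemma \ref{median} provides an $\epsilon$-bad ball centered in $B''\subset4\tau B$, of radius at most $2^{1-n}r'\le\delta\rad(B)$.
\end{proof}

Let $U$ be a ball with $\rad(U)<\diam X/2$, and let $\kappa\ge0$. A \emph{$\kappa$-block on $U$} is a pair $(v,\nu)$, where $v$ is a Lipschitz function vanishing outside $\frac12U$, $\nu$ is a nonzero measure concentrated on $U$ that controls $v$, and
\[
\int_U(v^\sharp)^p\,d\mu\ge\kappa\,\nu(X).
\]
If $(v,\nu)$ is a $\kappa$-block, so is $(tv,t^p\nu)$ for $t>0$. By connectedness, $U\setminus\frac12U$ contains a ball of radius $\rad(U)/4$. As $v$ vanishes there, \eqref{elem} gives $|v_U|\le C\osc(v,U)$. Hence every block satisfies
\begin{equation}\label{L1}
\int_X|v|\,d\mu\le C\mu(U)\osc(v,U)\le C\rad(U)\,\mu(U)^{1-1/p}\nu(X)^{1/p}.
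\end{equation}

\begin{lemma}\label{blocks}
For every $\kappa\ge0$ there is $\epsilon>0$ such that $8\tau B$ carries a $\kappa$-block whenever $B$ is $\epsilon$-bad and $\rad(B)<\diam X/(16\tau)$.
\end{lemma}
\begin{proof}
For $\kappa=0$ we can take $v=0$. We assume the statement for $\kappa$, with the constant $\epsilon$, and prove it for $\kappa+1/4$.

The parameters are chosen in the following order. First, $\eta>0$ satisfies
\begin{equation}\label{eta}
(\kappa+1/4)(1+2\eta)\le\kappa+1/2 .
\end{equation}
Next, $0<\delta\le1/64$ is small, depending on $\eta$. The constant $A\ge16^p$ comes from Lemma \ref{bad}(2) for $\delta/(8\tau)$ and $\epsilon$. Then $T$ is large, depending on $\eta$, $A$ and $K$. Finally, $\epsilon'$ comes from Lemma \ref{bad}(1) for $T$. The constants $C$ below depend on none of these parameters.

Let $B$ be an $\epsilon'$-bad ball of radius $r<\diam X/(16\tau)$. Put $B^*=8\tau B$, and let $v_0$ be the function from Lemma \ref{bad}(1). Choose $0<\rho\le r$ so small that $\int_X(\Lip_\rho v_0)^p\,d\mu\le Cw(B)$, and define
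\[
d\nu_0=A\big((\Lip_\rho v_0)^p+r^{-p}\chi_{B^*}\big)\,d\mu .
\]
This measure is concentrated on $B^*$, and $\nu_0(X)\le CAw(B)$.

\smallskip
\emph{Step 1: the balls on which $\nu_0$ does not suffice.} Call a ball $D$, of radius $r_D$, \emph{active} if $e(v_0,D)>\nu_0(\lambda D)$. Active balls exist by Lemma \ref{K}, once $T>CAK$. If $r_D\le\rho/2$, then $e(v_0,D)\le2^p\int_D(\Lip_\rho v_0)^p\,d\mu$. If $r_D\ge r/8$, then $e(v_0,D)\le16^pr^{-p}\mu(D\cap B^*)$. Hence every active ball has $\rho/2<r_D<r/8$. It also meets $3\tau B$, so $5\tau D\subset\frac12B^*$.

By Lemma \ref{bad}(2) and the induction hypothesis, each active $D$ determines a point $z_D\in4\tau D$ and a ball $U_D\subset\frac12B^*$ with center $z_D$ and radius at most $\delta r_D$ that carries a $\kappa$-block.

We select a disjoint subfamily of the balls $B(z_D,r_D)$. We go through the finitely many dyadic ranges of radii, starting with the smallest, and each time we add a maximal collection that keeps the family disjoint. The result is a finite family $B(z_i,r_i)$, $1\le i\le n$. Denote the corresponding balls $U_D$ by $U_i$, and their union by $U$. By disjointness and maximality,
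\begin{gather}
d(z_i,z_j)\ge\max\{r_i,r_j\}\quad\text{for }i\ne j,\label{sep}\\
\text{for each active $D$ there is $j$ with $r_j\le2r_D$ and $z_j\in7\tau D$.}\label{near}
\end{gather}
If $D$ is active, $U_i$ meets $9\tau D$ and $i\ne j$, then $r_i\le d(z_i,z_j)\le\delta r_i+16\tau r_D$. Since $\delta\le1/64$, we conclude that
\begin{equation}\label{inside}
r_i\le32\tau r_D\ \text{ and }\ U_i\subset\lambda D\qquad\text{if $D$ is active and $U_i$ meets $9\tau D$.}
\end{equation}

Call an arbitrary ball $D$ \emph{coarse} if $r_i\le32\tau r_D$ for every $U_i$ that meets $D$. Active balls are coarse by \eqref{inside}. A ball that meets at least two of the $U_i$ is coarse by \eqref{sep}. For a coarse $D$, the balls $U_i$ that meet $D$ lie in $\lambda D$, and the corresponding disjoint balls $B(z_i,r_i)$ lie in $34\tau D$. By \eqref{RD}, for small $\delta$ we thus have
\begin{equation}\label{small}
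\sum_{U_i\cap D\ne\emptyset}\mu(U_i)\le C\delta^{\tilde Q}\mu(D)\le\tfrac12\mu(D).
\end{equation}

\emph{Step 2: moving the mass.} By \eqref{small} and the definition of $v_0^\sharp$,
\begin{equation}\label{act}
e(v_0,D)\le2\int_{D\setminus U}(v_0^\sharp)^p\,d\mu\qquad\text{for every active }D.
\end{equation}
Partition $B^*\setminus U$ into Borel sets $P_i$ so that $z_i$ is a nearest point among $z_1,\dots,z_n$ for each point of $P_i$. Put
\[
m_i=2\int_{P_i}(v_0^\sharp)^p\,d\mu,\qquad m=\sum_{i=1}^nm_i .
\]
Active balls lie in $B^*$, so \eqref{act} shows that $\nu_0+2(v_0^\sharp)^p\chi_{B^*\setminus U}\,\mu$ controls $v_0$. Lemma \ref{K} then gives
\begin{equation}\label{mass}
m\ge(T/K-CA)\,w(B).
\end{equation}
Choose a $\kappa$-block $(v_i,\nu_i)$ on $U_i$ with $\nu_i(X)=m_i$, or the zero pair if $m_i=0$. Let $\nu'=\sum_{i=1}^n\nu_i$. If $D$ is active and meets $P_i$, then $z_i\in9\tau D$ by \eqref{near}, and so $U_i\subset\lambda D$ by \eqref{inside}. Therefore \eqref{act} yields
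\begin{equation}\label{act2}
e(v_0,D)\le\nu'(\lambda D)\qquad\text{for every active }D.
\end{equation}

\emph{Step 3: the same mass serves twice.} Let $V=\sum_{i=1}^n\pm v_i$, with any choice of signs, and let $v=v_0+V$. This Lipschitz function vanishes outside $\frac12B^*$. For a coarse ball $D$, it follows from \eqref{L1}, H\"older's inequality and \eqref{small} that
\[
\int_D|V|\,d\mu\le C\delta r_D\sum_{U_i\cap D\ne\emptyset}\mu(U_i)^{1-1/p}m_i^{1/p}\le C\delta r_D\,\mu(D)^{1-1/p}\nu'(\lambda D)^{1/p}.
\]
Hence $e(V,D)^{1/p}\le C\delta\,\nu'(\lambda D)^{1/p}$. For active balls we combine this with \eqref{act2}.

For a ball that is not active, we have $e(v_0,D)\le\nu_0(\lambda D)$. Such a ball is either coarse, or it meets only one $U_i$, and in the latter case $e(V,D)=e(v_i,D)\le\nu'(\lambda D)$. Thus every ball $D$ satisfies
\[
e(v,D)^{1/p}\le(1+C\delta)\,\nu'(\lambda D)^{1/p}+\nu_0(\lambda D)^{1/p}.
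\]
If $\delta$ is small enough, it follows that $v$ is controlled by $\nu=(1+\eta)\nu'+C_\eta\nu_0$, where $C_\eta$ depends only on $\eta$ and $p$. This measure is concentrated on $B^*$. By \eqref{mass}, we can choose $T$ so large that
\begin{equation}\label{total}
\nu(X)\le(1+\eta)m+C_\eta CAw(B)\le(1+2\eta)m .
\end{equation}

\emph{Step 4: the choice of signs.} For fixed $x$, the functional $u\mapsto u^\sharp(x)^p$ is convex and even. So the average of $v^\sharp(x)^p$ over all choices of signs is at least $v_i^\sharp(x)^p$, for each $0\le i\le n$. We use this with $i=0$ on $B^*\setminus U$ and with the index $i$ on $U_i$. For some choice of signs we get
\[
\int_{B^*}(v^\sharp)^p\,d\mu\ge\int_{B^*\setminus U}(v_0^\sharp)^p\,d\mu+\sum_{i=1}^n\int_{U_i}(v_i^\sharp)^p\,d\mu\ge(\kappa+1/2)\,m .
\]
By \eqref{eta} and \eqref{total}, $(v,\nu)$ is a $(\kappa+1/4)$-block on $B^*$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem C}]
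Conditions (b) and (c) are equivalent by Lemma \ref{M}. They follow from (a) by Lemma \ref{thicklemma} and Theorem A.

Assume (c). By Lemma \ref{K}, there is no $(K+1)$-block. Hence Lemma \ref{blocks} gives $\epsilon>0$ such that no ball of radius less than $\diam X/(16\tau)$ is $\epsilon$-bad. Lemma \ref{bad}(2) with $\delta=1/(64\tau)$ now shows that
\[
e(f,B)\le A\int_{7\tau B}(\Lip f)^p\,d\mu
\]
for all Lipschitz functions $f$ and all balls of radius at most $2\diam X$, and therefore for all balls. Since $X$ is connected, Theorem \ref{keith} gives (a).

Finally, let $X$ be $Q$-doubling and $p\ge Q$. Bounded turning implies thickness by Lemma \ref{thicklemma}. Conversely, (a) implies that $X$ is quasiconvex \cite[Theorem 17.1]{Che99}, and hence of bounded turning.
\end{proof}

\begin{remark}\label{bowtie}
For $p<Q$, bounded turning cannot replace thickness. Consider the quasiconvex space $X=[0,1]^2\cup[-1,0]^2$ with the area measure, and let $1<p<2$. Taking $G$ to be one of the squares shows that the boundaries are not $p$-thick, so $X$ does not support a $p$-Poincar\'e inequality. Nevertheless, $\dot P^{1,p}(X)=\dot M^{1,p}(X)$. Indeed, a function $u\in\dot P^{1,p}(X)$ belongs to $W^{1,p}=M^{1,p}$ on each square, by \cite{FHK99} and \cite{Haj96}. For points in different squares,
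\[
|u(x)-u(y)|\le|x-y|\big(|u(x)|/|x|+|u(y)|/|y|\big),
\]
and $|u(x)|/|x|$ belongs to $L^p(X)$ by Hardy's inequality.
\end{remark}

\section{Appendix}

We explain how Theorem A follows from known results. Its space $X$ supports a $p_0$-Poincar\'e inequality for some $1\le p_0<p$, by the main theorem of \cite{KZ08}. If $p<Q$, then \eqref{SP} holds with fixed constants for all functions and their upper gradients, by \cite[Theorem 5.1]{HK00} and truncation. We transfer both inequalities to the given pair by the approximation used in \cite{FHK99} and \cite{KM98}.

\begin{proof}[Proof of Theorem A]
Let $\{x_k\}$ be a maximal $\rho$-separated set. Let $\{\varphi_k\}$ be a partition of unity by $C/\rho$-Lipschitz functions, with $\varphi_k$ supported in $B(x_k,2\rho)$. The functions $u_\rho=\sum_ku_{B(x_k,\rho)}\varphi_k$ are locally Lipschitz and converge to $u$ in $L^1$ on balls as $\rho\to0$. By \eqref{elem} and \eqref{PI},
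\[
\Lip u_\rho(x)\le C\rho^{-1}\osc(u,B(x,4\rho))\le CC_P\,g_\rho(x),\qquad
g_\rho(x)=\Big(\fint_{B(x,4\lambda\rho)}g^p\,d\mu\Big)^{1/p}.
\]
The averaging operators are uniformly bounded on $L^1(X)$ and converge to the identity on continuous functions with compact support. Hence $g_\rho^p\to g^p$ in $L^1(X)$, and so $g_\rho\to g$ in $L^p(X)$. Apply the two inequalities above to $(u_\rho,\Lip u_\rho)$ and let $\rho\to0$, using Fatou's lemma on the left-hand sides. This proves (1) and shows that $(u,g)$ is a $p_0$-Poincar\'e pair. The function $h$ is provided by Lemma \ref{M}.
\end{proof}

\end{document}
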